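\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Htwo}{\mathcal{H}_2}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\Xmin}{X_{\mathrm{min}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\av}{av}

\title[Near-optimal passivity preserving model reduction]{Near-optimal passivity preserving model reduction via spectral factors and rational majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

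\begin{document}

\begin{abstract}
We compare passive reduced-order models of linear time-invariant systems with unstructured $\Htwo$-optimal ones. For the spectral factorization method of Breiten and Unger, we replace the known a posteriori estimate by an exact error formula. It shows that an optimally reduced minimum-phase factor gives a passive model whose error is at most $\sqrt{\kappa}$ times the unstructured optimum, where $\kappa$ is the condition number of the Popov function. This constant is sharp, and for $\kappa=\infty$ the method can fail completely. A second construction removes the dependence on $\kappa$. For every asymptotically stable passive system with $m$ ports, the best unstructured error of order $r$ is matched up to a factor $1+\delta$ by a passive, and hence port-Hamiltonian, model of order $\mathcal{O}(mr\log^2(2m/\delta))$, with an absolute implied constant. For orders below $2r$, no such bound holds with any constant factor.
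\end{abstract}

\maketitle
{\footnotesize \textsc{Keywords:} passivity, port-Hamiltonian systems, model-order reduction, spectral factorization, quasi-optimality, positive rational approximation}

{\footnotesize \textsc{AMS subject classification:} 41A20, 41A29, 93B11, 93C05}

\section{Introduction}

This paper concerns the approximation of asymptotically stable systems
\begin{equation}\label{eqn:FOM}
	\Sigma=\left\{~\begin{aligned}
		\dot x(t)&=Ax(t)+Bu(t),\qquad x(0)=0,\\
		y(t)&=Cx(t)+Du(t),
	\end{aligned}\right.
\end{equation}
with $n$ states, $m$ inputs, and $m$ outputs. We denote the transfer function by $G(s)=C(sI_n-A)^{-1}B+D$ and the \emph{Popov function} by $\Phi(s)=G(s)+G(-s)^\top$. We assume that $G$ is \emph{passive}, which here means that $\Phi(\imath\omega)\ge0$ for all $\omega\in\R$.

A reduced-order model (ROM) that is to replace $\Sigma$ in a network should again be passive, or equivalently admit a \emph{port-Hamiltonian} (pH) realization. To measure what this requirement costs in the $\Htwo$ norm $\|\cdot\|_2$, we put
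\begin{equation}\label{eqn:best}
\begin{aligned}
	e_r(G)&\vcentcolon=\inf\{\|G-\hat G\|_2 \mid \hat G \text{ stable},\ \deg\hat G\le r\},\\
	e_r^+(G)&\vcentcolon=\inf\{\|G-\tilde G\|_2 \mid \tilde G \text{ stable and passive},\ \deg\tilde G\le r\}.
\end{aligned}
\end{equation}
In the $\mathcal{H}_\infty$ norm the corresponding quantities differ by at most a factor of two, because a ROM with error $\varepsilon$ becomes passive when $\varepsilon I_m$ is added to it. In the $\Htwo$ norm, any change of the feedthrough makes the error infinite.

Our starting point is the method of Breiten and Unger \cite{BreU22}. They factorize $\Phi=H^*H$, reduce the spectral factor $H$ to some $\tilde H$, and let $\tilde G$ be the passive system with Popov function $\tilde H^*\tilde H$. Their main estimate \cite[Thm.~3.1]{BreU22} is
\begin{equation}\label{eqn:BU}
	\|G-\tilde G\|_2\le\tfrac{1}{\sqrt2}\big(\|H\|_\infty+\|\tilde H\|_\infty\big)\|H-\tilde H\|_2 .
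\end{equation}
They also prove that the minimal solution $\Xmin$ of the Kalman--Yakubovich--Popov (KYP) inequality gives the factor with the smallest Hankel singular values \cite[Thm.~3.6]{BreU22}. With this factor, their experiments produce errors close to those of unstructured $\Htwo$-optimal reduction. Estimate \eqref{eqn:BU} does not account for this, since its constant depends on the ROM and its right-hand side is not related to $e_r(G)$.

Other guarantees for passive ROMs are of a different kind. Balancing methods come with bounds in terms of characteristic values, for instance in the gap metric \cite{GuiO13,BreMS22}. For pH systems, interpolatory methods and first-order $\Htwo$-optimality conditions are developed in \cite{GugPBS12,MliBG23}. One can also enforce passivity after an unstructured reduction \cite{GriG16}; the $\Htwo$-optimal way to do so by changing the output matrix is studied in \cite{NicVGU25}. We are not aware of an earlier bound for the error of a passive ROM by a multiple of $e_r(G)$. For the analogous comparison in shape preserving polynomial approximation, see \cite{KopLPS11}. We prove the following.
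\begin{enumerate}
	\item Theorem~\ref{thm:identity} turns \eqref{eqn:BU} into an identity. Under one of the first-order optimality conditions for $\tilde H$, it gives \eqref{eqn:BU} with the a priori constant $\|\Phi\|_\infty^{1/2}$.
	\item Theorem~\ref{thm:quasi} shows that the method of \cite{BreU22}, with $\Xmin$ and an optimal $\tilde H$, has error at most $\sqrt\kappa\,e_r(G)$. Here $\kappa$ is the condition number of $\Phi$ on the imaginary axis.
	\item Theorem~\ref{thm:main}, our main result, covers all passive systems. This includes the case $D=0$, where $\kappa=\infty$, to which both benchmarks of \cite{BreU22} belong. With an absolute constant $c_0$ and any $\delta\in(0,1]$,
	\begin{equation}\label{eqn:main}
		e_k^+(G)\le(1+\delta)\,e_r(G)\qquad\text{for all } k\ge c_0\,m\,r\log^2(2m/\delta).
	\end{equation}
\end{enumerate}

Section~\ref{sec:prelim} collects the known facts that we use. Sections~\ref{sec:factor} and~\ref{sec:majorant} contain the upper bounds. The examples in Section~\ref{sec:examples} show that $\sqrt\kappa$ is sharp, that the method of \cite{BreU22} cannot deliver \eqref{eqn:main}, and that no method can do so with $k<2r$.

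\subsection*{Notation}
A \emph{stable} function is a proper real rational matrix function with all poles in the open left half-plane. Passive functions are always understood to be stable. The McMillan degree is denoted by $\deg$, and $K^*(s)\vcentcolon=K(-s)^\top$. For constant matrices, the star is the conjugate transpose. We set
\[
	\|K\|_2^2\vcentcolon=\frac1{2\pi}\int_\R\|K(\imath\omega)\|_{\mathrm F}^2\dd\omega,\qquad
	\|K\|_\infty\vcentcolon=\sup_{\omega\in\R}\sigma_{\max}(K(\imath\omega)),
\]
use the same norms for functions of $\omega\in\R$, and write $\langle\cdot,\cdot\rangle$ for the inner product. The orthogonal projection of $L^2(\imath\R)$ onto the Hardy space $\Htwo$ of the right half-plane is $P_+$. We use $e_r(K)$ also for rectangular stable $K$. For $t\in\R$ let $t_\pm\vcentcolon=\max\{\pm t,0\}$; the parts $F_\pm$ of a Hermitian matrix $F$ are defined through its eigenvalues. Finally, $a\lesssim b$ means $a\le cb$ with an absolute constant $c$.

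\section{Preliminaries}\label{sec:prelim}

\subsection{Passive systems and spectral factors}\label{subsec:factors}
A stable square function is passive if and only if its minimal realizations have a pH representation \cite[Thm.~2.3]{BreU22}. We may therefore work with transfer functions throughout. If stable functions $G$ and $\tilde G$ have the same feedthrough, then $G-\tilde G$ is orthogonal to $(G-\tilde G)^*$, so their Popov functions satisfy
\begin{equation}\label{eqn:isometry}
	\|\Phi-\tilde\Phi\|_2=\sqrt2\,\|G-\tilde G\|_2 .
\end{equation}

Let \eqref{eqn:FOM} be minimal and passive. Each symmetric solution $X$ of the KYP inequality admits a factorization
\[
	0\le\begin{bmatrix}-A^\top X-XA&C^\top-XB\\C-B^\top X&D+D^\top\end{bmatrix}
	=\begin{bmatrix}L^\top\\M^\top\end{bmatrix}\begin{bmatrix}L&M\end{bmatrix},
\]
and the \emph{spectral factor} $H(s)=M+L(sI_n-A)^{-1}B$ satisfies $H^*H=\Phi$. We write
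\[
	\alpha\vcentcolon=\inf_{\omega\in\R}\lambda_{\min}(\Phi(\imath\omega)),\qquad
	\beta\vcentcolon=\|\Phi\|_\infty=\|H\|_\infty^2,\qquad \kappa\vcentcolon=\beta/\alpha .
\]
If $\alpha>0$, then $\Xmin$ is the stabilizing solution of the associated Riccati equation. Its factor can then be chosen square, and it has a stable inverse. This \emph{minimum-phase factor} is determined by these properties up to a constant orthogonal matrix on the left; see \cite{Wil71} and \cite[Sec.~13.4]{ZhoDG96}.

\subsection{Model reduction via spectral factorization}
Consider a reduced factor $\tilde H(s)=M+\tilde L(sI_r-\tilde A)^{-1}\tilde B$ with $\tilde A$ Hurwitz, and let $\tilde X$ and $Z$ solve
\[
	\tilde A^\top\tilde X+\tilde X\tilde A+\tilde L^\top\tilde L=0,\qquad
	A^\top Z+Z\tilde A+L^\top\tilde L=0 .
\]
The ROM of \cite[Alg.~4]{BreU22} is
\begin{equation}\label{eqn:ROM}
	\tilde G(s)\vcentcolon=D+(\tilde B^\top\tilde X+M^\top\tilde L)(sI_r-\tilde A)^{-1}\tilde B .
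\end{equation}
Its Popov function is $\tilde\Phi=\tilde H^*\tilde H$, so it is passive. The integral formulas for $\tilde X$ and $Z$ give
\begin{equation}\label{eqn:residual}
	B^\top Z-\tilde B^\top\tilde X=\int_0^\infty\big(Le^{At}B-\tilde Le^{\tilde At}\tilde B\big)^\top\tilde Le^{\tilde At}\dd t .
\end{equation}
Hence
\begin{equation}\label{eqn:opt}
	\tilde B^\top\tilde X=B^\top Z
\end{equation}
is the normal equation for minimizing $\|H-\tilde H\|_2$ over $\tilde B$. It is one of Wilson's optimality conditions. It holds for every $\Htwo$-optimal $\tilde H$ and at every stable fixed point of the iterative rational Krylov algorithm (IRKA) \cite{Wil70,GugAB08}. For any other $\tilde H$ it can be enforced by a linear least-squares update of $\tilde B$, which does not increase $\|H-\tilde H\|_2$.

\subsection{McMillan degree and Loewner matrices}\label{subsec:degree}
For rational matrix functions with complex coefficients, with poles at infinity counted, the degree of a sum or product is at most the sum of the degrees. Moreover, $\deg F^{-1}=\deg F$, and $\deg(fI_m)=m\deg f$ for scalar $f$; see \cite[Ch.~6]{Kai80}. A nonconstant scalar rational function $\psi$ is a product of $\deg\psi$ functions of the form $at+b$ or $a+b/(t-c)$, where $c$ is a pole of $\psi$. Thus, whenever $\psi(F)$ is defined,
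\begin{equation}\label{eqn:composition}
	\deg\psi(F)\le\deg\psi\cdot\deg F .
\end{equation}
Let $F[\omega,\xi]\vcentcolon=(F(\omega)-F(\xi))/(\omega-\xi)$ and $F[\omega,\omega]\vcentcolon=F'(\omega)$. If $F$ is proper with minimal realization $(A_F,B_F,C_F,D_F)$, then
\[
	F[\omega,\xi]=-C_F(\omega I-A_F)^{-1}(\xi I-A_F)^{-1}B_F .
\]
This gives the rank bound on which the Loewner framework \cite{MayA07} rests: for nodes $\omega_i,\xi_j$ that are not poles,
\begin{equation}\label{eqn:Loewner}
	\rank\big(F[\omega_i,\xi_j]\big)_{i,j}\le\deg F .
\end{equation}

\subsection{Two results from real analysis}
The maximal function $\Mx f(\omega)$ is the supremum of the averages of $|f|$ over the compact intervals that contain $\omega$. The Hardy--Littlewood theorem states that $\|\Mx f\|_2\lesssim\|f\|_2$ \cite[Ch.~I]{Ste70}. Newman's theorem \cite{New64} states that for every $k\ge5$ there is a real rational function $\rho_k$ of degree at most $k$ with
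\begin{equation}\label{eqn:Newman}
	\big|\,|z|-\rho_k(z)\big|\le3e^{-\sqrt k}\qquad\text{for } z\in[-1,1].
\end{equation}

\section{Quasi-optimal model reduction via spectral factorization}\label{sec:factor}

For stable $K$ we consider the Toeplitz operator $T_Kf\vcentcolon=P_+(K^*f)$ on $\Htwo$. The following properties are classical, cf.~\cite{Pel03}. We include the short proof in the form that we need.

\begin{lemma}\label{lem:Toeplitz}
	We have $\|T_Kf\|_2\le\|K\|_\infty\|f\|_2$ and $T_{K_1}T_{K_2}=T_{K_2K_1}$. If $k$ is the impulse response of $K-K(\infty)$ and $f(s)=C_0(sI-A_0)^{-1}B_0$ with $A_0$ Hurwitz, then
	\begin{equation}\label{eqn:Toeplitz}
		(T_Kf)(s)=\Big(K(\infty)^\top C_0+\int_0^\infty k(t)^\top C_0e^{A_0t}\dd t\Big)(sI-A_0)^{-1}B_0 .
	\end{equation}
	In particular, $\deg T_Kf\le\deg f$.
\end{lemma}

\begin{proof}
	The norm bound is immediate. The product rule holds because multiplication by $K_1^*$ leaves the kernel of $P_+$ invariant. At time $\tau>0$, the inverse Fourier transform of $K^*f$ equals
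	\[
		K(\infty)^\top C_0e^{A_0\tau}B_0+\int_0^\infty k(t)^\top C_0e^{A_0(t+\tau)}B_0\dd t,
	\]
	which is \eqref{eqn:Toeplitz}.
\end{proof}

The proof of \eqref{eqn:BU} in \cite{BreU22} splits $\Phi-\tilde\Phi$ into two terms and estimates both. We use the same splitting and observe that the stable part of the second term is given by the residual of \eqref{eqn:opt}.

\begin{theorem}\label{thm:identity}
	Let $H$ be any spectral factor of the passive system \eqref{eqn:FOM}. Then the ROM \eqref{eqn:ROM} satisfies
	\begin{equation}\label{eqn:identity}
		G-\tilde G=T_H(H-\tilde H)+(B^\top Z-\tilde B^\top\tilde X)(sI_r-\tilde A)^{-1}\tilde B .
	\end{equation}
	If \eqref{eqn:opt} holds, then
	\begin{equation}\label{eqn:apriori}
		\|G-\tilde G\|_2\le\sqrt\beta\,\|H-\tilde H\|_2 .
	\end{equation}
\end{theorem}

\begin{proof}
	With $E\vcentcolon=H-\tilde H\in\Htwo$ we have
	\[
		(G-\tilde G)+(G-\tilde G)^*=\Phi-\tilde\Phi=H^*E+E^*(\tilde H-M)+E^*M .
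	\]
	Applying $P_+$ gives $G-\tilde G=T_HE+T_E(\tilde H-M)$. By \eqref{eqn:Toeplitz} and \eqref{eqn:residual}, the last term is the second term of \eqref{eqn:identity}. It vanishes under \eqref{eqn:opt}, and \eqref{eqn:apriori} follows from $\|H\|_\infty=\sqrt\beta$.
\end{proof}

\begin{remark}
	The constant $\sqrt\beta$ depends neither on $\tilde H$ nor on the solution of the KYP inequality. It is smaller than the constant in \eqref{eqn:BU} as soon as $\|\tilde H\|_\infty>(\sqrt2-1)\|H\|_\infty$. Since $\Phi-\tilde\Phi$ is the Hermitian part of $(H+\tilde H)^*E$ on the imaginary axis, \eqref{eqn:isometry} allows us to replace $\sqrt\beta$ by $\min\{\sqrt\beta,\|H+\tilde H\|_\infty/\sqrt2\}$. This number never exceeds the constant in \eqref{eqn:BU}.
\end{remark}

For the minimum-phase factor, $T_H$ is invertible and preserves degrees. It therefore identifies the approximation problems for $H$ and for $G$.

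\begin{theorem}\label{thm:quasi}
	Assume that $\alpha>0$, and let $H$ be the minimum-phase factor.
	\begin{enumerate}
		\item For all $r$ we have $\sqrt\alpha\,e_r(H)\le e_r(G)\le\sqrt\beta\,e_r(H)$.
		\item Every spectral factor $K$ satisfies $e_r(H)\le e_r(K)$ for all $r$.
		\item If $\tilde H$ satisfies \eqref{eqn:opt} and $\|H-\tilde H\|_2\le\vartheta\,e_r(H)$, then
		\begin{equation}\label{eqn:quasi}
			\sqrt\alpha\,\|H-\tilde H\|_2\le\|G-\tilde G\|_2\le\vartheta\sqrt\kappa\;e_r(G).
		\end{equation}
	\end{enumerate}
	In particular, $e_r^+(G)\le\sqrt\kappa\,e_r(G)$.
\end{theorem}

\begin{proof}
	Let $K$ be a spectral factor and $K_0\vcentcolon=K-K(\infty)$. Applying $P_+$ to
	\[
		(G-D)+(G-D)^*=K^*K_0+K_0^*K(\infty)
	\]
	shows that $G-D=T_KK_0$. Since $H^{-1}$ is stable, Lemma~\ref{lem:Toeplitz} now gives
	\[
		G-D=T_H(H-M),\qquad H-M=T_{H^{-1}}(G-D)=T_{KH^{-1}}K_0 .
	\]
	The operators $T_H$, $T_{H^{-1}}$, and $T_{KH^{-1}}$ have norms at most $\sqrt\beta$, $1/\sqrt\alpha$, and $1$, respectively. For the last one we use $(KH^{-1})^*KH^{-1}=I_m$. Each of them maps strictly proper stable functions of degree at most $r$ to functions of the same kind. Applying them to approximants proves (i) and (ii).

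	Under \eqref{eqn:opt}, Theorem~\ref{thm:identity} gives $H-\tilde H=T_{H^{-1}}(G-\tilde G)$, which implies the lower bound in \eqref{eqn:quasi}. The upper bound follows from \eqref{eqn:apriori} and (i). Finally, imposing \eqref{eqn:opt} does not change the infimum $e_r(H)$, so $e_r^+(G)\le\sqrt\beta\,e_r(H)\le\sqrt\kappa\,e_r(G)$.
\end{proof}

Part (ii) shows that, for $\alpha>0$, the choice of $\Xmin$ minimizes the attainable $\Htwo$ error of the factor as well as its Hankel singular values. In part (iii) we have $\vartheta=1$ for a globally optimal $\tilde H$. The parameter $\vartheta$ is included because IRKA need not find a global minimum.

\section{Near-optimal model reduction via rational majorants}\label{sec:majorant}

Theorem~\ref{thm:quasi} does not apply if $D+D^\top$ is singular, and Section~\ref{subsec:failure} shows that this is a limitation of the method itself. We therefore start from an unstructured ROM and make it passive by adding states.

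\begin{theorem}\label{thm:main}
	There is an absolute constant $c_0$ with the following property. Let $r\ge1$ and $\delta\in(0,1]$, and let $\hat G$ be a stable $m\times m$ function of degree at most $r$ whose feedthrough $D$ satisfies $D+D^\top\ge0$. Then there is a passive $\tilde G$ with feedthrough $D$ and
	\[
		\deg\tilde G\le c_0\,m\,r\log^2(2m/\delta)
	\]
	such that every passive $G$ with feedthrough $D$ satisfies
	\[
		\|G-\tilde G\|_2\le(1+\delta)\,\|G-\hat G\|_2 .
	\]
	In particular, \eqref{eqn:main} holds for every passive $G$.
\end{theorem}

The proof occupies the rest of this section. We put
\[
	F(\omega)\vcentcolon=\hat G(\imath\omega)+\hat G(-\imath\omega)^\top,\qquad
	\nu(\omega)\vcentcolon=\max\{0,-\lambda_{\min}(F(\omega))\}.
\]
Then $F$ is proper, Hermitian on $\R$, and of degree at most $2r$. The \emph{passivity violation} $\nu$ is Lipschitz continuous. Since $F(\infty)\ge0$, we have $\nu(\omega)=\mathcal{O}(1/|\omega|)$ at infinity, so $\nu$ and $F_-$ are square integrable. If $\nu=0$ we take $\tilde G=\hat G$, and so we assume that $\nu\neq0$.

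The nearest positive semidefinite function to $F$ is $F_+$, which is in general not rational. Uniform approximation of $t\mapsto t_+$ on the range of the eigenvalues of $F$ would require a degree that grows as the violation becomes small. We avoid this by rescaling $F$ at each frequency with rational majorants of $\nu$. The main task is to find majorants of degree $\mathcal{O}(r)$ and norm $\mathcal{O}(\|\nu\|_2)$. This is related to Pekarskii's inequalities \cite{Pek84}, which bound the oscillation of a rational function by its degree and its norm. Here, however, only the norm of the negative part is available.

\subsection{Counting passivity violations}
By a \emph{step function} we mean a finite sum $\mu=\sum_{j=1}^N\lambda_j\mathbf 1_{J_j}$ with $\lambda_j>0$ and pairwise disjoint intervals $J_j=[a_j,b_j]$, $a_j<b_j$. The next lemma combines \eqref{eqn:Loewner} with the standard fact that a matrix with unit diagonal and moderate Frobenius norm has large rank, see, e.g., \cite{Alo09}.

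\begin{lemma}\label{lem:count}
	Let $\mu$ be a step function such that, for every $j$,
	\[
		0<\nu\le\lambda_j\ \text{ and }\ \Mx\mu\le2\lambda_j\ \text{ on } J_j,\qquad
		\int_{J_j}|\nu'|\ge\lambda_j/4 .
	\]
	Then $N\lesssim r$.
\end{lemma}

\begin{proof}
	\emph{Separation:} Group the intervals, from left to right, into $\lfloor N/2\rfloor$ pairs of neighbors. After the reflection $\omega\mapsto-\omega$, if necessary, the left interval is not longer than the right one in at least half of the pairs. We keep only these left intervals, which preserves the hypotheses. It thus suffices to treat the case in which
	\[
		J_j\subset[b_i+\ell_i,\infty)\quad\text{for } j>i,\qquad \ell_i\vcentcolon=b_i-a_i .
	\]

	\emph{Interaction of the intervals:} We claim that, for every $i$,
	\begin{equation}\label{eqn:interaction}
		\sum_{j>i}\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}\Big)\int_{J_i}\int_{J_j}\frac{\mathrm d\xi\dd\omega}{(\xi-\omega)^2}\le24 .
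	\end{equation}
	In these integrals $\xi-\omega\ge(\xi-a_i)/2$, so each double integral is at most $4\ell_i\int_{J_j}(\xi-a_i)^{-2}\dd\xi$. Let $q(\xi)\vcentcolon=\int_{a_i}^\xi\mu$. The bound on $\Mx\mu$ at $\xi\in J_j$ gives $q(\xi)\le2\lambda_j(\xi-a_i)$. Since $q'=\lambda_j$ on $J_j$, we obtain
	\[
		\sum_{j>i}\int_{J_j}\frac{\mathrm d\xi}{\lambda_j(\xi-a_i)^2}
		\le4\int_{b_i}^\infty\frac{q'}{q^2}\le\frac4{\lambda_i\ell_i}.
	\]
	The bound on $\Mx\mu$ at $a_i$ gives $q(\xi)\le2\lambda_i(\xi-a_i)$ for all $\xi>a_i$. Integration by parts then yields
	\[
		\sum_{j>i}\int_{J_j}\frac{\lambda_j\dd\xi}{(\xi-a_i)^2}
		=\int_{a_i+2\ell_i}^\infty\frac{q'(\xi)\dd\xi}{(\xi-a_i)^2}
		\le2\int_{a_i+2\ell_i}^\infty\frac{q(\xi)\dd\xi}{(\xi-a_i)^3}\le\frac{2\lambda_i}{\ell_i}.
	\]
	Hence the left-hand side of \eqref{eqn:interaction} is at most $16+8$.

	\emph{Choice of nodes:} Draw $\omega_j\in J_j$ independently, with densities $|\nu'|/\int_{J_j}|\nu'|$. Almost surely, all $\nu'(\omega_j)$ exist and are nonzero. The density of $\omega_j$ is at most $4|\nu'|/\lambda_j$. By \eqref{eqn:interaction}, the expectation of
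	\[
		S\vcentcolon=\sum_{i\ne j}\frac{\lambda_i^2+\lambda_j^2}{(\omega_i-\omega_j)^2\,|\nu'(\omega_i)\nu'(\omega_j)|}
	\]
	is therefore at most $2\cdot16\cdot24\,N=768N$. We fix nodes with $S\le768N$.

	\emph{Rank estimate:} Choose unit vectors $v_j$ with $F(\omega_j)v_j=-\nu(\omega_j)v_j$. Since $F$ is Hermitian,
	\[
		v_i^*F[\omega_i,\omega_j]v_j=-\frac{\nu(\omega_i)-\nu(\omega_j)}{\omega_i-\omega_j}\,v_i^*v_j\qquad\text{for } i\ne j .
	\]
	The function $v_j^*Fv_j+\nu$ is nonnegative and vanishes at $\omega_j$. Hence $v_j^*F'(\omega_j)v_j=-\nu'(\omega_j)$. Let $\Lambda$ be the $N\times N$ matrix with entries
	\[
		\Lambda_{ij}\vcentcolon=-\operatorname{sign}(\nu'(\omega_i))\,\frac{v_i^*F[\omega_i,\omega_j]v_j}{|\nu'(\omega_i)\nu'(\omega_j)|^{1/2}} .
	\]
	It has unit diagonal, $\|\Lambda\|_{\mathrm F}^2\le N+S\le769N$, and $\rank\Lambda\le2r$ by \eqref{eqn:Loewner}. Thus
	\[
		N^2=|\tr\Lambda|^2\le\rank\Lambda\cdot\|\Lambda\|_{\mathrm F}^2\le1538\,rN .\qedhere
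	\]
\end{proof}

We call the components of $\R\setminus\bigcup_jJ_j$ the \emph{gaps} of a step function $\mu$, and we write $\av(a,b)$ for the average of $\mu$ over $[a,b]$. On the gaps we have
\begin{equation}\label{eqn:gaps}
\begin{gathered}
	\Mx\mu=\max\{\Mx^-\mu,\Mx^+\mu\},\\
	\Mx^-\mu(\omega)\vcentcolon=\max_{a_i<\omega}\av(a_i,\omega),\qquad
	\Mx^+\mu(\omega)\vcentcolon=\max_{b_i>\omega}\av(\omega,b_i),
\end{gathered}
\end{equation}
where an empty maximum is zero. Indeed, an average over an interval containing $\omega$ is a convex combination of two one-sided averages. The function $a\mapsto\av(a,\omega)$, $a<\omega$, is monotone on each $J_i$, nondecreasing on each gap, and zero near $\omega$. Unless it vanishes identically, it therefore attains its maximum at some $a_i$. The other side is symmetric.

A stopping time argument now produces a short step function whose maximal function dominates $\nu$.

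\begin{lemma}\label{lem:step}
	There is a step function $\mu$ with $N\lesssim r$ intervals such that $\nu\le\mu\le2\nu$ on each $J_j$ and $\nu\le2\Mx\mu$ on $\R$.
\end{lemma}

\begin{proof}
	\emph{Construction:} Let $\mu_0\vcentcolon=0$, and suppose that $\mu_{j-1}=\sum_{i<j}\lambda_i\mathbf 1_{J_i}$ has been defined. If $\nu\le2\Mx\mu_{j-1}$ on $\R$, we stop. Otherwise, let
	\[
		\lambda_j\vcentcolon=\sup\{\nu(\omega)\mid\nu(\omega)>2\Mx\mu_{j-1}(\omega)\}>0 .
	\]
	These numbers are nonincreasing in $j$. Choose $\xi_j$ with $\nu(\xi_j)>2\Mx\mu_{j-1}(\xi_j)$ and $\nu(\xi_j)>3\lambda_j/4$. Then $\Mx\mu_{j-1}(\xi_j)<\lambda_j/2$, so $\xi_j$ lies in a gap $\Gamma$ of $\mu_{j-1}$.

	On $\Gamma$, the function $\Mx^-\mu_{j-1}$ is continuous and nonincreasing, and $\Mx^+\mu_{j-1}$ is continuous and nondecreasing. At each finite endpoint of $\Gamma$, one of them has a limit of at least $\lambda_j$. By \eqref{eqn:gaps},
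	\[
		U\vcentcolon=\{\omega\in\Gamma\mid\Mx\mu_{j-1}(\omega)<\lambda_j/2\}
	\]
	is an open interval with $\overline U\subset\Gamma$. Let $J_j$ be the closure of the component of $U\cap\{\nu>\lambda_j/2\}$ that contains $\xi_j$. It is bounded because $\nu$ vanishes at infinity. Put $\mu_j\vcentcolon=\mu_{j-1}+\lambda_j\mathbf 1_{J_j}$. Since $\nu\le\max\{\lambda_j,2\Mx\mu_{j-1}\}$ everywhere, we have
	\begin{equation}\label{eqn:onJ}
		\lambda_j/2\le\nu\le\lambda_j\quad\text{and}\quad\Mx\mu_{j-1}\le\lambda_j/2\qquad\text{on } J_j .
	\end{equation}

	\emph{Termination:} Suppose that $N$ steps have been performed. We call step $j$ a \emph{crossing} if $J_j\ne\overline U$, and we let $N_{\mathrm c}$ be the number of crossings. For a crossing, an endpoint of $J_j$ lies in $U$, and $\nu=\lambda_j/2$ there. Thus $\int_{J_j}|\nu'|\ge\lambda_j/4$. Moreover, $\mu_N\le\mu_{j-1}+\lambda_j$, so \eqref{eqn:onJ} gives $\Mx\mu_N\le2\lambda_j$ on $J_j$. Lemma~\ref{lem:count}, applied to the step function formed by the crossings, shows that $N_{\mathrm c}\lesssim r$.

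	Each step uses up one gap and creates two new ones. If step $j$ is not a crossing, then $\Mx\mu_j\ge\lambda_j/2$ on all of $\Gamma$. No later point $\xi_k$ can then lie in $\Gamma$. Hence every step after the first uses a gap created by a crossing, and $N\le1+2N_{\mathrm c}\lesssim r$. The construction therefore stops, and the final step function has the stated properties by \eqref{eqn:onJ}.
\end{proof}

\subsection{Rational majorants}
A nonnegative rational function in $L^2(\R)$ decays at least like $\omega^{-2}$, whereas $\nu$ may decay like $1/|\omega|$. For this reason we majorize $\nu$ by a geometric mean of two functions with different decay.

\begin{lemma}\label{lem:majorant}
	There are even real rational functions $\gamma$ and $w$ of degree $\lesssim r$, finite and positive on $\R$, such that
	\[
		\nu^4\le\gamma w\quad\text{on }\R,\qquad \|\gamma^{1/3}\|_2+\|w\|_2\le c_1\|\nu\|_2,
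	\]
	where $c_1\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
	Take $\mu$ from Lemma~\ref{lem:step} and number its intervals from left to right.

	\emph{Pieces of the maximal function:} Let $\Gamma_k$ be the gap directly to the right of $J_k$. On $\Gamma_k$, the functions $1/\av(a_i,\cdot)$, $i\le k$, are affine with distinct slopes. Finitely many points therefore cut $\Gamma_k$ into open intervals, called \emph{pieces}, on each of which a single index $i$ is the strict maximizer in the definition of $\Mx^-\mu$. Different pieces of $\Gamma_k$ have different indices. Let $S_k$ be the set of these indices.

	We claim that an index $i\in S_k$ with $i>i_0\vcentcolon=\min S_k$ belongs to no $S_{k'}$ with $k'>k$. (This is the amortization argument known from convex hull scans.) Take $\omega$ in the piece of $\Gamma_k$ with index $i_0$. Then $\av(a_{i_0},\omega)>\av(a_i,\omega)$, and hence
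	\begin{equation}\label{eqn:hull}
		\av(a_{i_0},a_i)>\av(a_i,\omega).
	\end{equation}
	Suppose that $\xi$ lies in a piece of $\Gamma_{k'}$ with index $i$, and put $t\vcentcolon=\av(a_i,\xi)$. From $\av(a_{i_0},\xi)<t$ we get $\av(a_{i_0},a_i)<t$. From $\av(\omega,\xi)\le\av(a_{k+1},\xi)<t$ we get $\av(a_i,\omega)>t$. This contradicts \eqref{eqn:hull} and proves the claim.

	Each index is thus a nonminimal element of at most one $S_k$. It follows that $\Mx^-\mu$ has at most $2N$ pieces. By symmetry, the same holds for $\Mx^+\mu$.

	\emph{One bump for each piece:} Given $p\in\R$ and $\ell>0$, let
	\[
		\theta(\omega)\vcentcolon=\frac{\ell^2}{(\omega-p)^2+\ell^2}.
	\]
	On a piece $(p,p')$, where $p'=\infty$ is allowed, we have $\Mx^-\mu(\omega)=c/(\omega-a)$ with $c>0$ and $a<p$. Put $h\vcentcolon=c/(p-a)$, $\ell\vcentcolon=\min\{p'-p,\,p-a\}$, and $I\vcentcolon=(p,p+\ell)$. For either value of $\ell$ we have $\Mx^-\mu\le\sqrt2\,h\theta^{1/2}$ on the piece, and $h\le2\Mx\mu$ on $I$. The pieces of $\Mx^+\mu$ are treated symmetrically. To each $J_j$ we assign $p\vcentcolon=a_j$, $\ell\vcentcolon=b_j-a_j$, $h\vcentcolon=\lambda_j$, and $I\vcentcolon=(a_j,b_j)$, so that $\nu\le\sqrt2\,h\theta^{1/2}$ on $J_j$.

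	We obtain at most $5N$ tuples $(p_k,\ell_k,h_k,\theta_k,I_k)$, and no point lies in more than two of the $I_k$. Lemma~\ref{lem:step}, equation \eqref{eqn:gaps}, and continuity at the cut points give
	\begin{equation}\label{eqn:bumps}
		\nu^4\le64\max_kh_k^4\theta_k^2,\qquad
		\zeta\vcentcolon=\sum_kh_k\mathbf 1_{I_k}\le4\Mx\mu\le8\Mx\nu .
	\end{equation}
	In particular, $\|\zeta\|_2\lesssim\|\nu\|_2$.

	\emph{Summation:} Let $\gamma_0\vcentcolon=\sum_kh_k^3\theta_k$ and $w_0\vcentcolon=\sum_kh_k\theta_k$. Then $\nu^4\le64\gamma_0w_0$ by \eqref{eqn:bumps}. Since $(1+t^2)^{-2/3}$ is integrable,
	\[
		\int_\R\gamma_0^{2/3}\le\sum_kh_k^2\int_\R\theta_k^{2/3}\lesssim\sum_kh_k^2\ell_k\le\int_\R\zeta^2 .
	\]
	For $w_0$ we use the usual duality argument. We have
	\[
		\theta_k\le\sum_{j\ge0}4^{1-j}\mathbf 1_{[p_k-2^j\ell_k,\,p_k+2^j\ell_k]},
	\]
	and all these intervals contain $I_k$. Every nonnegative $f\in L^2(\R)$ therefore satisfies $\int\theta_kf\le16\ell_k\inf_{I_k}\Mx f$, and hence $\int w_0f\le16\int\zeta\,\Mx f$. The maximal theorem gives $\|w_0\|_2\lesssim\|\zeta\|_2$. The functions
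	\[
		\gamma(\omega)\vcentcolon=8\big(\gamma_0(\omega)+\gamma_0(-\omega)\big),\qquad
		w(\omega)\vcentcolon=8\big(w_0(\omega)+w_0(-\omega)\big)
	\]
	have degree at most $20N$ and all the required properties.
\end{proof}

\subsection{Construction of the passive model}
The majorants do not control the positive eigenvalues of $F$. We therefore need a version of Newman's theorem on a half-line.

\begin{lemma}\label{lem:psi}
	For every $\varepsilon\in(0,1]$ there is a real rational function $\psi$ with $\deg\psi\lesssim\log^2(2/\varepsilon)$ such that $t_+\le\psi(t)\le t_++\varepsilon$ for all $t\ge-1$.
\end{lemma}

\begin{proof}
	Let $k\ge5$. For $t\ge-1$ put $z\vcentcolon=t/(t+2)\in[-1,1)$, $\chi\vcentcolon=t^{2k}/(t^{2k}+4^k)$, and
	\[
		\psi_0(t)\vcentcolon=t\chi+\tfrac12(t+2)(1-\chi)\big(z+\rho_k(z)\big).
	\]
	Since $t_+=\frac12(t+2)(z+|z|)$, we have
	\[
		\psi_0(t)-t_+=-t_-\chi+\tfrac12(t+2)(1-\chi)\big(\rho_k(z)-|z|\big).
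	\]
	Here $t_-\chi\le4^{-k}$ and $0\le(t+2)(1-\chi)\le4$. By \eqref{eqn:Newman}, $|\psi_0(t)-t_+|\le7e^{-\sqrt k}$. Take the smallest $k\ge5$ with $14e^{-\sqrt k}\le\varepsilon$ and set $\psi\vcentcolon=\psi_0+7e^{-\sqrt k}$. Then $\deg\psi\lesssim k\lesssim\log^2(2/\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Take $\gamma$, $w$, and $c_1$ from Lemma~\ref{lem:majorant}, put $\eta\vcentcolon=\delta/(c_1\sqrt m)$, and take $\psi$ from Lemma~\ref{lem:psi} with $\varepsilon=\eta^4$. Define the rational matrix functions
	\begin{equation}\label{eqn:construction}
		F_1\vcentcolon=F^7\big(F^6+\eta^6\gamma^2I_m\big)^{-1},\qquad
		\tilde F\vcentcolon=\frac{w}{\eta^3}\,\psi\Big(\frac{\eta^3}{w}F_1\Big).
	\end{equation}

	\emph{Positivity:} Fix $\omega\in\R$ and an eigenvalue $t\ge-\nu$ of $F(\omega)$. The corresponding eigenvalue of $F_1(\omega)$ is $t_1=t^7/(t^6+\eta^6\gamma^2)$. With $c\vcentcolon=\eta\gamma^{1/3}$ we have
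	\[
		|t-t_1|=\frac{|t|\,c^6}{t^6+c^6}\le c .
	\]
	If $t<0$, then $t^4\le\nu^4\le\gamma w$, and so
	\[
		|t_1|\le\frac{|t|^7}{2|t|^3\eta^3\gamma}\le\frac{w}{\eta^3}.
	\]
	Thus $\eta^3t_1/w\ge-1$ in all cases. By Lemma~\ref{lem:psi}, the corresponding eigenvalue $\tilde t$ of $\tilde F(\omega)$ satisfies $(t_1)_+\le\tilde t\le(t_1)_++\eta w$. Hence $\tilde F(\omega)\ge0$ and $|\tilde t-t_+|\le\eta(\gamma^{1/3}+w)$. All these matrices are diagonal in an orthonormal eigenbasis of $F(\omega)$, so
	\begin{equation}\label{eqn:clip}
		\|\tilde F-F_+\|_2\le\sqrt m\,\eta\,c_1\|\nu\|_2\le\delta\,\|F_-\|_2 .
	\end{equation}

	\emph{Realization:} The function $\tilde F$ has no real poles. The rational function $\tilde F-F=(\tilde F-F_+)+F_-$ is square integrable, so $\tilde F(\infty)=D+D^\top$. Since $\gamma$ and $w$ are real and even and $\psi$ is real, $\tilde F(-\omega)=\overline{\tilde F(\omega)}=\tilde F(\omega)^\top$ on $\R$. Therefore $\tilde\Phi(s)\vcentcolon=\tilde F(-\imath s)$ is real rational with $\tilde\Phi^*=\tilde\Phi$. Let $\tilde G$ be the sum of $D$ and the principal parts of $\tilde\Phi$ at its poles in the left half-plane. Then $\tilde G$ is stable and $\tilde G+\tilde G^*=\tilde\Phi$, so $\tilde G$ is passive.

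	\emph{Degree:} The rules of Section~\ref{subsec:degree} give
	\[
		\deg(F_1/w)\le13\deg F+2m\deg\gamma+m\deg w\lesssim mr .
	\]
	With \eqref{eqn:composition} we conclude that
	\[
		\deg\tilde G\le\deg\tilde F\lesssim mr\log^2(2/\eta^4)\lesssim mr\log^2(2m/\delta).
	\]

	\emph{Error:} Let $G$ be passive with feedthrough $D$, and regard its Popov function $\Phi$ as a function of $\omega$. We have $\Phi-F=(\Phi-F_+)+F_-$ and $\tr\big((\Phi-F_+)F_-\big)=\tr(\Phi F_-)\ge0$. Hence
	\begin{equation}\label{eqn:cone}
		\|\Phi-F_+\|_2^2+\|F_-\|_2^2\le\|\Phi-F\|_2^2 .
	\end{equation}
	Together with \eqref{eqn:clip}, this yields
	\[
		\|\Phi-\tilde F\|_2\le\|\Phi-F_+\|_2+\delta\|F_-\|_2\le(1+\delta)\|\Phi-F\|_2 .
	\]
	By \eqref{eqn:isometry}, this is the asserted bound. Every $\hat G$ with finite error in \eqref{eqn:best} has the same feedthrough as $G$, so taking the infimum proves \eqref{eqn:main}.
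\end{proof}

\begin{remark}\label{rem:passivation}
	The construction \eqref{eqn:construction} uses only $\hat G$, so it is also a passivation procedure. By \eqref{eqn:clip} we have $\|F-\tilde F\|_2\le(1+\delta)\|F_-\|_2$. In view of \eqref{eqn:cone}, $\|\hat G-\tilde G\|_2$ is therefore at most $1+\delta$ times the distance of $\hat G$ from the set of passive systems of arbitrary order.
\end{remark}

\begin{remark}
	The value of $c_0$ that results from our proof is far too large for practical use. Theorem~\ref{thm:main} describes the accuracy that passive ROMs can reach. We do not claim that \eqref{eqn:construction} is an efficient way to compute them.
\end{remark}

\section{Examples}\label{sec:examples}

The three examples of this section mark the limits of the preceding results. All of them are treated analytically.

\subsection{Two decoupled ports}
The constant $\sqrt\kappa$ in \eqref{eqn:quasi} cannot be improved. To see this, let $b>1$, $\varepsilon>0$, $\varepsilon'\vcentcolon=\varepsilon+\varepsilon^2$, and
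\[
	G(s)\vcentcolon=\diag\Big(\frac{b^2}2+\frac{b\varepsilon+\varepsilon^2/2}{s+1},\ \frac12+\frac{\varepsilon'+\varepsilon'^2/2}{s+1}\Big).
\]
The minimum-phase factor is $H(s)=\diag(b,1)+R_0/(s+1)$ with $R_0=\diag(\varepsilon,\varepsilon')$, and $\kappa\to b^2$ as $\varepsilon\to0$. For $a>0$ and $\rank R\le1$ we have $\tr(R_0R)\le\varepsilon'\|R\|_{\mathrm F}$ and
\[
	\Big\|\frac{R_0}{s+1}-\frac{R}{s+a}\Big\|_2^2=\frac{\|R_0\|_{\mathrm F}^2}2-\frac{2\tr(R_0R)}{1+a}+\frac{\|R\|_{\mathrm F}^2}{2a}.
\]
This is minimal exactly for $a=1$ and $R=\diag(0,\varepsilon')$. With the optimal $\tilde H$ of order one, the ROM \eqref{eqn:ROM} thus discards the dynamics of the first port. Discarding those of the second port instead gives an upper bound for $e_1(G)$, and so
\[
	\frac{\|G-\tilde G\|_2}{e_1(G)}\ge\frac{b\varepsilon+\varepsilon^2/2}{\varepsilon'+\varepsilon'^2/2}\longrightarrow b\qquad(\varepsilon\to0).
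\]
In addition, $\|G-\tilde G\|_2/\|H-\tilde H\|_2=b+\varepsilon/2$ and $\sqrt\beta\to b$. Hence \eqref{eqn:apriori} is sharp as well.

\subsection{A spectral factor close to a delay}\label{subsec:failure}
For an integer $\tau\ge2$, let $q(s)\vcentcolon=(s+1)(1+s/\tau^3)^{\tau^4}$. Let $G_\tau$ be the strictly proper passive function with Popov function $\Phi_\tau=1/(q^*q)$. The second factor of $q$ hardly changes $\Phi_\tau$, but in the spectral factor it acts like a delay of length $\tau$.

\begin{proposition}\label{prop:failure}
	We have $e_1^+(G_\tau)\le\frac12\tau^{-3/2}$, and $\|G_\tau\|_2^2\to\frac18$ as $\tau\to\infty$. Nevertheless, for every spectral factor of a minimal realization of $G_\tau$ and every $\tilde H$ of order $r$ that satisfies \eqref{eqn:opt}, the ROM \eqref{eqn:ROM} obeys
	\[
		\|G_\tau-\tilde G\|_2^2\ge\|G_\tau\|_2^2-2r/\tau .
	\]
\end{proposition}

\begin{proof}
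	The passive function $G_\infty(s)\vcentcolon=1/(2s+2)$ has $\|G_\infty\|_2^2=1/8$ and Popov function $1/(1+\omega^2)$. By Bernoulli's inequality,
	\[
		0\le\frac1{1+\omega^2}-\Phi_\tau(\imath\omega)=\frac{1-(1+\omega^2/\tau^6)^{-\tau^4}}{1+\omega^2}\le\min\{\tau^{-2},\omega^{-2}\}.
	\]
	With \eqref{eqn:isometry} we get $\|G_\tau-G_\infty\|_2^2\le2/(3\pi\tau^3)$, which proves the first two claims.

	The characteristic polynomial of a minimal realization of $G_\tau$ is a constant multiple of $q$. Each spectral factor is therefore $H=v/q$ with a polynomial vector $v$. Since $v$ has norm one on the imaginary axis, it is a constant unit vector. The impulse response $h$ of $1/q$ is the probability density of $Y_0+Y$, where $Y_0$ and $Y$ are independent, $Y_0$ is standard exponential, and $Y$ is gamma distributed with shape $\tau^4$ and rate $\tau^3$. Thus
	\[
		\int_0^\infty h(t)\,t^{-1/2}\dd t\le\big(\mathbb E\,Y^{-1}\big)^{1/2}=\Big(\frac{\tau^3}{\tau^4-1}\Big)^{1/2}\le\sqrt{2/\tau}.
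	\]

	Next we use a Nikolskii-type inequality for shift invariant spaces, cf.~\cite{BorE06}. The functions $t\mapsto v^\top\tilde Le^{\tilde At}z$, $z\in\R^r$, form a subspace of $L^2(0,\infty)$ that is invariant under left shifts. Let $(\varphi_i)$ be an orthonormal basis. Then $\sum_i\varphi_i(t)^2$ is the maximum of $f(t)^2$ over the unit ball of this subspace. It is nonincreasing in $t$ because left shifts are contractions, and its integral is at most $r$. Hence it is at most $r/t$. Applying this to the impulse response of $v^\top\tilde H$, we obtain
	\[
		\langle H,\tilde H\rangle\le\sqrt{2r/\tau}\,\|\tilde H\|_2 .
	\]
	By \eqref{eqn:residual} and \eqref{eqn:opt}, $\langle H,\tilde H\rangle=\|\tilde H\|_2^2$, so $\|\tilde H\|_2^2\le2r/\tau$. Since $0\le\Phi_\tau\le1$ on the imaginary axis,
	\[
		2\langle G_\tau,\tilde G\rangle=\langle\Phi_\tau,\tilde H^*\tilde H\rangle\le\|\tilde H\|_2^2\le2r/\tau .
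	\]
	Expanding $\|G_\tau-\tilde G\|_2^2$ completes the proof.
\end{proof}

For any fixed order, the spectral factor ROM is thus asymptotically no better than the zero system, even with $\Xmin$ and a globally optimal $\tilde H$. At the same time, a passive model of order one becomes exact.

\subsection{Systems near the boundary of passivity}
Our last example shows that the order in \eqref{eqn:main} must at least double, whichever method is used.

\begin{proposition}\label{prop:doubling}
	Let $m,r\ge1$. There is no constant $c$ such that $e_{2r-1}^+(G)\le c\,e_r(G)$ for all passive $m\times m$ functions $G$.
\end{proposition}

\begin{proof}
	It suffices to treat $m=1$. Indeed, a scalar example can be padded with zeros, and passing to the $(1,1)$ entry of an approximant preserves passivity and increases neither degree nor error. Constants in this proof may depend on $r$.

	\emph{Construction:} Let $p$ be a real monic polynomial with distinct roots $\sigma_1,\dots,\sigma_r\in\imath\R$ and no others, and let $q(s)\vcentcolon=\prod_{j=1}^r(s+j)$. Let $g_0$ be the stable function with Popov function $\Phi_0=p^*p/(q^*q)$. Its poles are $-1,\dots,-r$; they are simple and have nonzero residues. For some $a>0$ we have
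	\[
		\Phi_0(\imath\omega)\ge a\min\big\{1,\min\nolimits_j|\imath\omega-\sigma_j|^2\big\}.
	\]
	For $0<h<a/2$ define the real rational functions
	\[
		g_h(s)\vcentcolon=g_0(s)-\frac h{s+1},\qquad
		G_h(s)\vcentcolon=g_h(s)+\sum_{j=1}^r\frac{(1+2/a)\,h^{3/2}}{s-\sigma_j+\sqrt h}.
	\]
	The Popov function of $G_h$ at $\imath\omega$ is at least
	\[
		\Phi_0(\imath\omega)-2h+\sum_{j=1}^r\frac{2(1+2/a)\,h^2}{|\imath\omega-\sigma_j|^2+h}.
	\]
	If $\Phi_0(\imath\omega)<2h$, then $|\imath\omega-\sigma_j|^2<2h/a$ for some $j$, and the sum is at least $2h$. Thus $G_h$ is passive. Since $\deg g_h\le r$,
	\[
		e_r(G_h)\le\|G_h-g_h\|_2=\mathcal{O}(h^{5/4}).
	\]
	By the triangle inequality, it remains to show that, for small $h$, the distance of $g_h$ from the passive functions of degree less than $2r$ is at least a fixed positive multiple of $h$.

	\emph{Lower bound:} Suppose that this fails. Along some sequence $h\to0$ there are then passive $\tilde g_h$ with $\deg\tilde g_h<2r$ such that $\Delta\vcentcolon=\tilde g_h-g_h$ satisfies $\|\Delta\|_2=o(h)$. Passivity at $\sigma_i$ forces
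	\begin{equation}\label{eqn:forced}
		\operatorname{Re}\Delta(\sigma_i)\ge\frac h{1+|\sigma_i|^2},\qquad i=1,\dots,r .
	\end{equation}
	Fix $3r$ distinct positive numbers $\sigma_{r+1},\dots,\sigma_{2r},t_1,\dots,t_{2r}$. At these points $\Delta=o(h)$, because $|\Delta(t)|\le\|\Delta\|_2/\sqrt{2t}$ for $t>0$. For $1\le i,j\le r$ and $1\le k\le2r$, define the Cauchy matrices
	\[
		U_1\vcentcolon=\Big(\frac1{\sigma_i+j}\Big),\quad
		U_2\vcentcolon=\Big(\frac1{\sigma_{r+i}+j}\Big),\quad
		V\vcentcolon=\Big(\frac1{t_k+j}\Big),\quad
		V_0\vcentcolon=\Big(\frac1{\sigma_i-t_k}\Big),
	\]
	where $V$ and $V_0$ have $2r$ columns. Let $-R_h$ be the diagonal matrix of the residues of $g_h$, and let $\Theta\vcentcolon=\diag(\Delta(\sigma_1),\dots,\Delta(\sigma_r))$. Then
	\[
		\big(\tilde g_h[\sigma_i,t_k]\big)_{i,k=1}^{2r}
		=\begin{bmatrix}U_1R_hV+\Theta V_0\\U_2R_hV\end{bmatrix}+o(h),
	\]
	and this matrix is singular by \eqref{eqn:Loewner}. Subtract $U_1U_2^{-1}$ times the second block row from the first, and then multiply the first by $\Theta^{-1}$. By \eqref{eqn:forced}, the resulting singular matrices converge to
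	\[
		\begin{bmatrix}I_r&0\\0&U_2R_0\end{bmatrix}\begin{bmatrix}V_0\\V\end{bmatrix}.
	\]
	The first factor is nonsingular. The second is, up to the signs of its rows, a square Cauchy matrix with distinct nodes, so it is nonsingular too. This is a contradiction.
\end{proof}

The functions $g_h$ also show that a passivation method that keeps the order fixed, such as the one in \cite{NicVGU25}, can exceed the distance to the set of all passive systems by an arbitrarily large factor. By Remark~\ref{rem:passivation}, a proportional increase of the order removes this loss.

\section{Summary}

We have bounded the $\Htwo$ error of passive ROMs by the best unstructured error. For the spectral factorization method of Breiten and Unger, an exact error formula leads to the sharp quasi-optimality constant $\sqrt\kappa$ (Theorem~\ref{thm:quasi}), and no uniform guarantee is possible when $\kappa=\infty$. Passivity itself is less restrictive than this suggests. For a fixed number of ports, an increase of the order by a constant factor brings the passive error within any prescribed factor $1+\delta$ of the unstructured optimum, uniformly over all passive systems (Theorem~\ref{thm:main}). The order must increase by a factor of at least two.

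We do not know whether the dependence on $m$ and $\delta$ in \eqref{eqn:main} is necessary, or whether order $2r$ already suffices for some absolute error constant. A numerically practical method with the guarantee of Theorem~\ref{thm:main} also remains to be found.

\end{document}
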